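# Homotopy by Neighbors: Multiscale Feature Detection via Nearest-Neighbor Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clique complex of a nearest-neighbor graph is shown to recover the homotopy type of a sampled space, with features of all sizes present in a single complex. This proves, for compact manifolds, the conjecture of Berry and Sauer that the Continuous $k$-Nearest Neighbors (CkNN) construction is topologically consistent. No regularity of the sampling density is needed. Under a local doubling condition, the required sample size depends on the probability mass of the features and not on their size, and it is optimal up to a constant factor. In dimension $d$ the result holds for every CkNN parameter below $\sqrt{2+2/d}$ and fails for every parameter above it. It also holds for the ordinary symmetric $k$-nearest-neighbor graph, and it fails for the mutual one.

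## 1 Introduction

### 1.1 Nearest neighbors and multiscale topology

A Rips complex applies one length scale to an entire point cloud. When a small, densely sampled feature sits beside a large, sparsely sampled one, no scale is right for both, and the small feature leaves a bar that looks like noise. Yoon and Ghrist [20] address this by distributing the computation of persistence over ranges of density and labeling the bars accordingly. Deciding which labeled bars are real is left to the user.

As they point out, Berry and Sauer [6] proposed a construction intended to remove the difficulty. Let $r_k(x)$ be the distance from a sample point $x$ to its $k$-th nearest neighbor. The CkNN graph with parameter $\delta$ joins $x$ and $y$ when
$$|x-y|\le \delta\sqrt{r_k(x)\,r_k(y)} .$$
Berry and Sauer proved a consistency theorem for the connected components of compact manifolds. They conjectured that the clique complex of this graph has the correct homology in every degree in the limit of large data.

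The same question arises for the two classical graphs, in which the right side is $\max(r_k(x),r_k(y))$ (the symmetric rule) or $\min(r_k(x),r_k(y))$ (the mutual rule). We write $\mathscr C^\delta_k$, $\mathscr S_k$ and $\mathscr M_k$ for the three clique complexes. In multiscale data, $r_k$ can change by a constant factor across a single simplex. These complexes then need not resemble a Euclidean Rips complex even locally, and the choice of rule turns out to matter.

### 1.2 Related and supporting work

Reconstruction at a single scale goes back to Hausmann [14], Latschev [17], and Niyogi, Smale and Weinberger [19]. Attali, Lieutier and Salinas [3] treat Rips complexes of Euclidean shapes, and Kim et al. [16] allow unequal radii. These results compare the sampling error with the smallest feature of the whole space. Adaptive samples are studied in [8, 9, 12], using the local feature size or a proxy for it. Hickok [15] obtains convergence results by rescaling the Riemannian metric with a smooth density. Connectivity and clustering of nearest-neighbor graphs are treated in [7, 18]. We know of no earlier result that determines the homotopy type of these complexes for irregular densities, or with a sample size independent of the range of scales.

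Several ingredients below are borrowed. Shrinking simplices is in the spirit of the crushing arguments of [14, 17]. Jung's theorem enters the study of Rips complexes in [3, 11], and a weighted version for sums of radii appears in [5]. Treating a point of a complex as a measure whose atoms can move comes from [1, 2]. The lower bound in §5.2 uses the coupon-collector argument of [4].

### 1.3 Problem statement and contributions

The question is the following.

*When does the unweighted nearest-neighbor graph of a random sample determine the homotopy type of the underlying space, small features included?*

Let $\mu$ be a nonatomic probability measure whose support $X\subset\mathbb R^N$ is compact, has positive reach, and has dimension at most $d$ (see §2.2). Every compact smooth submanifold qualifies, with or without boundary. Let $\tau(x)$ be the local feature size of $X$ at $x$. The **feature mass** of $\mu$ is
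$$\mathfrak m=\inf_{x\in X}\mu\big(B(x,\tau(x)/2)\big).$$
Call $\mu$ **locally $L$-doubling** if $\mu(B(x,t))\le L\,\mu(B(x,t/2))$ for all $x\in X$ and $0<t\le\tau(x)/2$. Put
$$\delta_d=\sqrt{2+2/d}.$$

**Theorem 1.** *Let $P$ consist of $n$ independent samples from $\mu$, and let $I\subset(0,\delta_d)$ be a compact interval. Let $E$ be the event that $\mathscr S_k$ and all $\mathscr C_k^\delta$ with $\delta\in I$ are homotopy equivalent to $X$, and that the inclusions among the latter are homotopy equivalences.*

*(a) There is $\kappa_0>0$, depending on $\mu$, $d$ and $I$, such that if $k/n\to\kappa\in(0,\kappa_0)$, then almost surely $E$ holds for all large $n$.*

*(b) There is $c=c(d,L,I)>0$ such that if $\mu$ is locally $L$-doubling and $1\le k\le c\,\mathfrak m\, n$, then*
$$\Pr(E)\ \ge\ 1-\frac{n}{ck}\,e^{-ck}.$$

Part (a) proves the Berry–Sauer conjecture for compact manifolds, for an arbitrary density with full support. In part (b) one may take $k$ of order $\log n$ and $n$ of order $\mathfrak m^{-1}\log(2/\mathfrak m)$. The bound does not otherwise involve the reach, the volume, the ambient dimension, or the extremes of the density.

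Neither the range of $\delta$ nor the exclusion of the mutual rule is an artifact of the proof.

**Theorem 2.** *The following hold for all sequences $k=k(n)$ with $k\to\infty$ and $k/n\to0$, with densities that do not depend on the sequence.*

*(a) For each $d\ge1$ and $\delta>\delta_d$ there is a density on the unit $d$-ball, taking two positive values, for which $\mathscr C^\delta_k$ has nonzero homology in some positive degree with probability tending to $1$.*

*(b) There is a density on the unit $3$-ball, taking two positive values, for which $\liminf\Pr\big(H_3(\mathscr M_k)\ne0\big)>0$.*

The endpoint $\delta=\delta_d$ is left open. Compactness cannot be dropped from Theorem 1, even in degree zero (Appendix C).

Section 2 fixes notation. In §3 we prove a deterministic reconstruction theorem for arbitrary Lipschitz radii. Theorems 1 and 2 are proved in §4. In §5 we return to the multiscale example and the distributed computation of [20], and show that the sample size is optimal.

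## 2 Background

Balls are closed, and homology has coefficients in a field.

### 2.1 Nearest-Neighbor Complexes

Let $P\subset\mathbb R^N$ be finite. A **radius function** is a positive $1$-Lipschitz function $r$ on $\mathbb R^N$. The complexes $\mathscr C^\delta(P,r)$, $\mathscr S(P,r)$ and $\mathscr M(P,r)$ are the clique complexes on $P$ whose edges are the pairs with $|x-y|$ at most
$$\delta\sqrt{r(x)r(y)},\qquad \max(r(x),r(y)),\qquad \min(r(x),r(y)),$$
respectively. Using a strict inequality, as in [6], changes none of the arguments.

For $1\le k<|P|$ and $z\in\mathbb R^N$, let $r_k(z)$ be the least $t$ such that $B(z,t)$ contains $k+1$ points of $P$. This is a radius function, and it yields the complexes of §1.1. They are unchanged when a similarity is applied to $P$.

A point $\xi$ of a complex on $P$ is a probability vector $(\xi_x)_{x\in P}$ whose support is a simplex. Two maps into the complex are homotopic, along straight lines, if at every argument the union of their supports is a simplex.

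### 2.2 Local Feature Size

Let $X\subset\mathbb R^N$ be compact. Its **medial axis** is the set of points having more than one nearest point in $X$. Off the medial axis, the nearest point is denoted $\pi(z)$. The **local feature size** $\tau(x)$ is the distance from $x\in X$ to the medial axis. It is $1$-Lipschitz or identically infinite, and $X$ has **positive reach** if $\tau>0$. We say that $X$ has **dimension at most $d$** if each tangent cone $T_a$ spans at most $d$ dimensions.

**Lemma 2.1** (Federer [13, Theorem 4.8, parts (4), (7), (12)]). *Let $X$ have positive reach. Then $\pi$ is continuous, and for $a,b\in X$:*

*(i) if $\pi(z)=a$, then $\langle z-a,b-a\rangle\le |z-a|\,|b-a|^2/(2\tau(a))$;*

*(ii) $\operatorname{dist}(b-a,T_a)\le|b-a|^2/(2\tau(a))$.*

## 3 Reconstruction from an adaptive sample

Let $X$ be compact, of positive reach, and of dimension at most $d$. A finite set $P\subset X$ is **$\varepsilon$-adapted** to a radius function $r$ if
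$$\operatorname{dist}(z,P)\le\varepsilon\, r(z)\quad\text{and}\quad r(z)\le\varepsilon\,\tau(z)\qquad\text{for all } z\in X. \tag{1}$$
Both conditions compare quantities at the same point, so no global scale is involved.

**Theorem 3.** *For each compact interval $I\subset(0,\delta_d)$ there is $\varepsilon=\varepsilon(d,I)>0$ with the following property. If $P$ is $\varepsilon$-adapted to $r$, then $\mathscr S(P,r)$ and all $\mathscr C^\delta(P,r)$ with $\delta\in I$ are homotopy equivalent to $X$, and the inclusions among the latter are homotopy equivalences.*

Theorem 3 also covers the idealized graph of [6], whose edges satisfy $|x-y|\le h\sqrt{\rho(x)\rho(y)}$ for a fixed positive Lipschitz bandwidth $\rho$ and small $h$. Its clique complex is $\mathscr C^1(P,h\rho)$.

In §3.1 we map $X$ into the complex, and in §3.2 we build a candidate inverse from centers of simplices. The required homotopy is constructed for each rule in §3.3 and §3.4. Throughout, $K$ is one of the complexes in Theorem 3, $\varepsilon\le1/16$ is small in terms of $d$ and $I$, and $C$ denotes absolute constants.

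### 3.1 From the space to the complex

For $z\in X$, let $\theta(z)$ be the probability vector with
$$\theta(z)_p\ \text{ proportional to }\ \big(2\varepsilon r(z)-|z-p|\big)_+ .$$
By (1) it is defined and continuous. Points of its support are within $4\varepsilon r(z)$ of each other and have radii at least $(1-2\varepsilon)r(z)$, so they span a simplex. Thus $\theta$ maps $X$ to $K$. Put $\Theta=\theta\circ\pi$.

**Lemma 3.1.** *Let $\sigma$ be a simplex of $K$ and let $o\in\sigma$.*

*(a) There is a linear subspace $T$ of dimension at most $d$ with $\operatorname{dist}(x-o,T)\le2\varepsilon|x-o|$ for all $x\in\sigma$.*

*(b) Let $z=\sum_{x\in\sigma}\alpha_xx$ be a convex combination, and put $S=\sum\alpha_x|x-o|$. Then $\Theta(z)$ is defined, and its support lies within $16\varepsilon\,(r(o)+S)$ of $z$.*

*Proof.* Let $x^*\in\sigma$ have the largest radius $r^*$. Since $\delta_d\le2$, every edge of $\sigma$ has length at most $2r^*$. On $X\cap B(x^*,4r^*)$ we have $\tau\ge r^*/\varepsilon-4r^*\ge 3r^*/(4\varepsilon)$. Part (a) now follows from Lemma 2.1(ii).

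For (b), note that $|z-x^*|\le2r^*<\tau(x^*)$. Hence $a=\pi(z)$ exists, lies within $4r^*$ of $x^*$, and lies within $6r^*$ of each vertex. Also $|a-o|\le2|z-o|\le2S$. Averaging Lemma 2.1(i) over the vertices gives
$$|z-a|\le\sum\alpha_x\frac{|x-a|^2}{2\tau(a)}\le4\varepsilon\sum\alpha_x|x-a|\le12\varepsilon S.$$
The support of $\theta(a)$ lies within $2\varepsilon r(a)\le2\varepsilon(r(o)+2S)$ of $a$. ∎

### 3.2 Interpolation of centers

Suppose that each simplex $\sigma$ has been given a **center** $c_\sigma\in\operatorname{conv}\sigma$. For $\xi\in K$ and $u\in[0,1]$, let $\sigma(\xi,u)=\{x:\xi_x>\tfrac u2\max\xi\}$. Define
$$c(\xi)=\int_0^1c_{\sigma(\xi,u)}\,du,\qquad \xi'_x\ \text{ proportional to }\ \big(\xi_x-\tfrac12\max\xi\big)_+ . \tag{2}$$
Both depend continuously on $\xi$, the first by dominated convergence. The point $c(\xi)$ lies in $\operatorname{conv}(\operatorname{supp}\xi)$. It is an average of centers of simplices, *each of which contains* $\operatorname{supp}\xi'=\sigma(\xi,1)$.

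**Lemma 3.2.** *If the self-maps $\xi\mapsto\xi'$ and $\xi\mapsto\Theta(c(\xi))$ of $K$ are homotopic, then $\theta:X\to K$ is a homotopy equivalence.*

*Proof.* Let $f=\pi\circ c$. The map $\xi\mapsto\xi'$ is homotopic to the identity along straight lines, so $\theta f\simeq\mathrm{id}_K$. For $z\in X$, the point $c(\theta(z))$ lies in $B(z,2\varepsilon r(z))$, which misses the medial axis. Applying $\pi$ to the segment between these two points gives $f\theta\simeq\mathrm{id}_X$. ∎

### 3.3 The CkNN rule

Let $K=\mathscr C^\delta(P,r)$ and put $\lambda=\delta/\delta_d<1$. Along an edge, $|r(x)-r(y)|\le2\sqrt{r(x)r(y)}$, and so
$$r(x)/r(y)\le(1+\sqrt2)^2<6. \tag{3}$$
The threshold $\delta_d$ enters through a weighted form of Jung's theorem.

**Lemma 3.3.** *Every simplex $\sigma$ has a center with $|c_\sigma-x|\le(\lambda+C\varepsilon)\,r(x)$ for all $x\in\sigma$.*

*Proof.* First let $x_i\in\mathbb R^d$ and $r_i>0$ satisfy $|x_i-x_l|^2\le\delta^2r_ir_l$. Let $c$ minimize $\max_i|c-x_i|/r_i$, with minimum value $\lambda_*$. Then $c$ lies in the convex hull of the points attaining the maximum, since otherwise moving toward that hull would lower it. By Carathéodory's theorem, $c=\sum a_ix_i$ is a convex combination of at most $d+1$ such points. Therefore
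$$
\begin{aligned}
\lambda_*^2\sum a_ir_i^2=\sum a_i|x_i-c|^2&=\tfrac12\sum_{i\ne l}a_ia_l|x_i-x_l|^2\\
&\le\tfrac{\delta^2}2\Big[\Big(\sum a_ir_i\Big)^2-\sum a_i^2r_i^2\Big]
\le\tfrac{\delta^2}{2}\cdot\tfrac d{d+1}\Big(\sum a_ir_i\Big)^2\le\lambda^2\sum a_ir_i^2 .
\end{aligned}
$$
The last two steps use Cauchy–Schwarz. Thus $\lambda_*\le\lambda$.

In general, project $\sigma$ orthogonally to the plane $o+T$ of Lemma 3.1(a), keeping the original radii. No distance increases, and by (3) each vertex moves by at most $C\varepsilon\min_\sigma r$. Find the center of the projected points, and take the same convex combination of the original vertices. ∎

Shrinking a whole simplex toward its center makes all of its edges slack. This alone does not give a homotopy in $K$, because the old and new vertices together need not span a simplex. With the geometric mean, the vertices can be replaced one at a time, provided that larger radii go first.

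**Lemma 3.4.** *With these centers, the hypothesis of Lemma 3.2 holds.*

*Proof.* Write $c=c(\xi)$. By convexity, $|c-x|\le(\lambda+C\varepsilon)r(x)\le r(x)$ for all $x\in\operatorname{supp}\xi'$. For such $x$ put $x_t=(1-t)x+tc$. Define
$$\Sigma(u,v)=\delta^2r(u)r(v)-|u-v|^2,\qquad g=\lambda^2(1-\lambda^2),\qquad t_0=g/2 .$$
Two sample points with $\Sigma>0$ are equal or adjacent. Let $x,y\in\operatorname{supp}\xi'$, possibly equal.

**Step 1. A moved vertex and a smaller unmoved one.** Suppose $r(y)\le r(x)$, and let $a=|c-x|/r(x)\le1$. Since $r(y)^2\le r(x)r(y)\le r(x)^2$,
$$
\begin{aligned}
|x_t-y|^2&=(1-t)|x-y|^2+t|c-y|^2-t(1-t)|c-x|^2\\
&\le\big[(1-t)\delta^2+t\lambda^2-t(1-t)a^2+C\varepsilon\big]\,r(x)r(y).
\end{aligned}
$$
The Lipschitz property gives $r(x_t)\ge(1-ta)r(x)$. Hence
$$\frac{\Sigma(x_t,y)}{r(x)r(y)}\ge t\big[\delta^2(1-a)+a^2-\lambda^2-ta^2\big]-C\varepsilon .$$
Because $\delta^2\ge2\lambda^2$,
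$$\delta^2(1-a)+a^2-\lambda^2\ \ge\ (a-\lambda^2)^2+\lambda^2(1-\lambda^2)\ \ge\ g .$$
Taking $t=t_0$, we obtain
$$\Sigma(x_{t_0},y)\ge(g^2/4-C\varepsilon)\,r(x)r(y). \tag{4}$$

**Step 2. Two moved vertices.** We have $|x_t-y_t|=(1-t)|x-y|$ and $r(x_t)\ge(1-t\lambda-C\varepsilon)r(x)$, and likewise for $y$. For $t_0\le t\le1$ it follows that
$$\frac{\Sigma(x_t,y_t)}{r(x)r(y)}\ge\delta^2\big[(1-t\lambda)^2-(1-t)^2\big]-C\varepsilon\ge\delta^2t_0^2(1-\lambda)^2-C\varepsilon . \tag{5}$$

**Step 3. Return to the sample.** The point $x_t$ lies in $\operatorname{conv}(\operatorname{supp}\xi)$. By Lemma 3.1(b) and (3), the support of $\Theta(x_t)$ lies within $C\varepsilon r(x)$ of $x_t$. Replacing $x_t$ or $y_t$ by a point of the corresponding support changes $\Sigma$ by at most $C\varepsilon r(x)r(y)$. For small $\varepsilon$, uniformly in $\delta\in I$, the quantities in (4) and (5) therefore remain positive.

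**Step 4. The homotopy.** List $P$ in order of nonincreasing radius, and start from $\xi'$. Taking the points $x$ in turn, transfer the weight $\xi'_x$ linearly from the vertex $x$ to the vector $\Theta(x_{t_0})$. At each moment, every original vertex still present has radius at most that of every vertex whose transfer has begun. By (4), (5) and Step 3, the support is always a simplex.

This ends at $\sum_x\xi'_x\Theta(x_{t_0})$. Now follow $\sum_x\xi'_x\Theta(x_t)$ for $t$ from $t_0$ to $1$. The path stays in $K$ by (5) and Step 3, and it ends at $\Theta(c)$. Each summand is continuous where $\xi'_x>0$ and tends to zero with $\xi'_x$, so the homotopy is continuous. ∎

### 3.4 The symmetric rule

Let $K=\mathscr S(P,r)$. Radii within a simplex can now differ by an arbitrary factor. In compensation, a sample point lying in every ball $B(x,r(x))$, $x\in\sigma$, is joined to all of $\sigma$. Write $r_\sigma=\min_\sigma r$ and $\beta=1/(8(d+1))$.

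**Lemma 3.5.** *Let $o\in\sigma$ have radius $r_\sigma$. There is a center $c_\sigma=\sum\alpha_xx$ with $\sum\alpha_x|x-o|\le r_\sigma$ and*
$$|c_\sigma-x|\le r(x)-\beta^2r_\sigma\qquad\text{for all }x\in\sigma .$$

*Proof.* Put $\ell_x=|x-o|$, so that $\ell_x\le r(x)$. Let $A$ be the set of vertices with $\ell_x>r(x)-\beta r_\sigma$. If $A$ is empty, take $c_\sigma=o$. Otherwise put $e_x=(x-o)/\ell_x$ for $x\in A$, and note that $\ell_x\ge(1-\beta)r(x)$ on $A$. If $x,y\in A$ and $r(x)\ge r(y)$, then
$$2\ell_x\ell_y\langle e_x,e_y\rangle\ge\ell_x^2-r(x)^2\ge-2\beta r_\sigma r(x),$$
so $\langle e_x,e_y\rangle\ge-2\beta$. A convex combination of at most $d+1$ of the $e_x$ thus has squared norm at least $1/(d+1)-2\beta=6\beta$.

By Lemma 3.1(a) and Carathéodory's theorem in $T$, every point of $\operatorname{conv}\{e_x\}$ is within $4\varepsilon$ of such a combination. The point $u$ of least norm in this hull therefore satisfies
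$$\langle u,e_x\rangle\ge|u|^2\ge4\beta\qquad(x\in A).$$

Put $s=\beta r_\sigma/2$ and $c_\sigma=o+su$. Since $s\le\ell_x$ on $A$, this is a convex combination of vertices with $\sum\alpha_x|x-o|=s$. For $x\in A$,
$$|c_\sigma-x|^2\le\ell_x^2-s\ell_x|u|^2\le(\ell_x-2\beta s)^2,$$
and $2\beta s=\beta^2r_\sigma$. For $x\notin A$, we have $|c_\sigma-x|\le\ell_x+s\le r(x)-\beta r_\sigma/2$. ∎

**Lemma 3.6.** *With these centers, the hypothesis of Lemma 3.2 holds.*

*Proof.* Let $W=\int_0^1r_{\sigma(\xi,u)}\,du$. Averaging Lemma 3.5 gives $|c(\xi)-x|\le r(x)-\beta^2W$ for $x\in\operatorname{supp}\xi'$.

Let $o$ have least radius in $\operatorname{supp}\xi$, so that $r(o)\le W$. For each face $\sigma$ of $\operatorname{supp}\xi$, a vertex of least radius in $\sigma$ is within $r_\sigma$ of $o$. Hence $c(\xi)$ is a convex combination with $\sum\alpha_x|x-o|\le2W$. By Lemma 3.1(b), the support of $\Theta(c(\xi))$ lies within $48\varepsilon W$ of $c(\xi)$.

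If $48\varepsilon<\beta^2$, this support lies in $B(x,r(x))$ for every $x\in\operatorname{supp}\xi'$. The two supports together span a simplex, so the straight-line homotopy applies. ∎

By Lemmas 3.2, 3.4 and 3.6, the single map $\theta$ is a homotopy equivalence into each of the complexes. It commutes with the inclusions, which proves Theorem 3.

## 4 Reconstruction from a random sample

### 4.1 Consistency

It remains to verify (1) for $r=r_k$.

**Lemma 4.1.** *Let $0<\varepsilon\le1/16$, and let $P$ consist of $n$ independent samples from $\mu$.*

*(a) There is $\kappa_0=\kappa_0(\mu,\varepsilon)>0$ such that if $k/n\to\kappa\in(0,\kappa_0)$, then almost surely $P$ is $\varepsilon$-adapted to $r_k$ for all large $n$.*

*(b) There is $c=c(L,\varepsilon)>0$ such that if $\mu$ is locally $L$-doubling and $1\le k\le c\,\mathfrak m n$, then $P$ is $\varepsilon$-adapted to $r_k$ with probability at least $1-\frac n{ck}e^{-ck}$.*

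The proof is a covering argument, given in Appendix A. Lemma 4.1 and Theorem 3 together yield Theorem 1.

### 4.2 Repeating a pattern at all scales

Both parts of Theorem 2 come from a local pattern. Let $w:\mathbb R^d\to\{\eta,1\}$ be measurable, where $0<\eta<1$. For $M>0$, let $\varrho_M(z)$ be the radius of the ball about $z$ on which $w$ has integral $M$.

**Lemma 4.2.** *Given $w$, $\Lambda>0$ and $0<M_0<M_1$, there is a density on the unit $d$-ball, taking two positive values, with the following property. Let $k\to\infty$ and $k/n\to0$. For each large $n$ there are a similarity and a number $M\in[M_0,M_1]$ such that the transformed sample has intensity $(k/M)w$ on $B(0,\Lambda)$ and, with probability tending to $1$,*
$$|r_k-\varrho_M|\le k^{-2/5}\quad\text{on }B(0,\Lambda).$$

*Proof.* The functions $\varrho_M$ are $1$-Lipschitz and lie between two positive constants. Let $\Lambda'=\Lambda+\sup\varrho_{M_1}+1$ and $\gamma=(M_0/M_1)^{1/d}$. For all sufficiently large $i$, place in the unit ball disjoint copies of $B(0,\Lambda')$ scaled by $\gamma^i$. This is possible because the diameters are summable. Give each copy the density $w/Z$ in its own coordinates, and give the rest of the ball density $1/Z$, where $Z$ normalizes.

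For large $n$, some copy has $M:=kZ/(n\gamma^{id})\in[M_0,M_1]$. In its coordinates the intensity is $(k/M)w$. For fixed $z\in B(0,\Lambda)$, the balls of radii $\varrho_M(z)\pm k^{-2/5}/2$ have expected counts above and below $k$ by at least a constant times $k^{3/5}$. By Chernoff's bound, $r_k(z)$ lies between these radii except with probability $\exp(-\Omega(k^{1/5}))$. A union bound over a $k^{-2/5}/4$-net finishes the proof. ∎

The transformed sample also becomes dense in $B(0,\Lambda)$, since its intensity tends to infinity.

Both patterns involve a regular $j$-simplex $v_0,\dots,v_j$ in $\mathbb R^j$, centered at $0$ and of circumradius $R$. Its side is $\delta_jR$, and it is cut out by the inequalities $\langle z,v_i\rangle\ge-R^2/j$. Since its inradius is $R/j$,
$$\max_i|z-v_i|^2\ \ge\ Q(|z|)\quad(z\in\mathbb R^j),\qquad\text{where } Q(t)=t^2+R^2+2tR/j. \tag{6}$$

### 4.3 Failure beyond the threshold

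Let $\delta>\delta_d$. Choose $j\in\{1,\dots,d\}$ with $\delta_j<\delta\le\delta_{j-1}$, where $\delta_0=\infty$. Take the regular $j$-simplex of side $\delta$ in $\mathbb R^j\subset\mathbb R^d$. Its circumradius $R$ exceeds $1$, while its proper faces have circumradius at most $1$. Put
$$U=\bigcup_iB(v_i,1),\qquad D(z)=\operatorname{dist}(z,\mathbb R^d\setminus U).$$
With radii given by $D$, this simplex can be neither enlarged nor moved.

**Lemma 4.3.** *(a) We have $D(v_i)=1$. If $|z-v_i|^2\le\delta^2D(z)$ for all $i$, then $z$ is one of the $v_i$.*

*(b) There are disjoint balls $N_i$ centered at the $v_i$ with the following property. If $z_i\in N_i$ and $|z_i-z_l|^2\le\delta^2D(z_i)D(z_l)$ for all $i,l$, then $z_i=v_i$ for all $i$.*

The computation is in Appendix B.

*Proof of Theorem 2(a).* Call a simplex **colorful** if it has a vertex in every $N_i$.

**Step 1. Isolation is stable.** If $r$ is $1$-Lipschitz and $z$ is adjacent to $z_0$, then $|z-z_0|^2\le\delta^2r(z_0)(r(z_0)+|z-z_0|)$. So there is $\Lambda$ such that $B(0,\Lambda)$ contains the $N_i$ and, whenever $r\le D+1$ on $N_0$, all colorful simplices.

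We claim that for some $\beta\in(0,1)$, every radius function with $r\le D+\beta$ on $B(0,\Lambda)$ has the following property:
$$\text{every colorful simplex has all of its vertices in }\textstyle\bigcup_i N_i. \tag{7}$$
Otherwise, let $\beta\to0$ and pass to limits of vertices $z_i\in N_i$ and of a vertex $z\notin\bigcup N_i$. By Lemma 4.3(b) the $z_i$ tend to the $v_i$. By Lemma 4.3(a), $z$ then also tends to some $v_i$, a contradiction.

**Step 2. The density.** By compactness there is $M_0>0$ such that $B(z,D(z)+\beta/2)\setminus U$ has volume at least $3M_0$ for all $z\in B(0,\Lambda)$. Choose $b>0$ so that $U'=\bigcup B(v_i,1+2b)$ satisfies $\operatorname{vol}(U'\setminus U)\le M_0$. Let $w=\eta$ on $U'$ and $w=1$ elsewhere, with $\eta\operatorname{vol}(U')<M_0$.

For $M\in[M_0,2M_0]$ we then have $\varrho_M\le D+\beta/2$ on $B(0,\Lambda)$ and $\varrho_M(v_i)\ge1+2b$. Apply Lemma 4.2. With probability tending to $1$, property (7) holds for $r_k$, we have $r_k(v_i)\ge1+b$, and $r_k$ exceeds a positive constant on $B(0,\Lambda)$.

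**Step 3. An essential sphere.** Define $\chi:\mathscr C_k^\delta\to\Delta^j/\partial\Delta^j$ as follows. On a colorful simplex it is induced by sending the points of $N_i$ to the $i$-th vertex. All other simplices go to the base point. By (7), $\chi$ is well defined and continuous.

Fix a small $\zeta>0$, and now let $\theta(z)_p$ be proportional to $(\zeta-|z-p|)_+$. With probability tending to $1$, this defines a map $\operatorname{conv}\{v_i\}\to\mathscr C_k^\delta$. Since $r_k(v_i)\ge1+b$, the formula $\Phi(\xi)=\sum\xi_i\theta(v_i)$ maps $\Delta^j$ into $\mathscr C^\delta_k$, and $\chi\Phi$ is the quotient map.

On $\partial\Delta^j$ apply (2), using the barycenters of the proper faces of $v_0\cdots v_j$ as centers. Then $|c(\xi)-v_i|\le1$ whenever $\xi'_i>0$. Deform $\Phi(\xi)$ to $\Phi(\xi')$, and then follow
$$\sum_i\xi'_i\,\theta\big((1-t)v_i+t\,c(\xi)\big),\qquad0\le t\le1 .$$
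The moving points are $(1-t)\delta$ apart and have radii at least $1-t+b$. So for small $\zeta$ the path stays in the complex. Finally, contract $\theta(c(\xi))$ to $\theta(0)$ by scaling $c(\xi)$.

Throughout this null-homotopy the support lies within $\zeta$ of at most $j$ points, so it is never colorful. Gluing it to $\Phi$ gives a map $S^j\to\mathscr C_k^\delta$ whose composition with $\chi$ has degree $\pm1$. Hence $H_j(\mathscr C_k^\delta)\neq0$. ∎

### 4.4 Failure of the mutual rule

Here the pattern is a dense ball holding slightly more than $k$ points.

*Proof of Theorem 2(b).* **Step 1. The density.** In $\mathbb R^3$, let $w=1$ on the unit ball and $w=\eta$ outside it. Let $M$ range over $[4\pi/3-2\beta,\,4\pi/3-\beta]$, and write $\varrho_M(z)=F(|z|)$. If $\beta$ and then $\eta$ are small enough,
$$|F(t)-(t+1)|\le10^{-3}\ \text{ on }[0,5],\qquad F'\ge0.9\ \text{ on }[1,5]. \tag{8}$$

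To see this, let $|z|=t\le5$. For small $\eta$, the ball $B(z,F(t))$ omits a volume between $\beta$ and $3\beta$ of the unit ball. So $t+1-F(t)$ tends to zero uniformly with $\beta$, and is bounded below by a positive number depending only on $\beta$. For $t\ge1$, the sphere $\partial B(z,F(t))$ therefore meets the unit ball in a small cap near $-z/t$, whose area is bounded below independently of $\eta$. Differentiating the mass constraint shows that $F'(t)$ is the $w$-weighted mean of $\langle\nu,-z/t\rangle$ over this sphere, where $\nu$ is the outer normal. The cap dominates this mean as $\eta\to0$, which gives (8).

Apply Lemma 4.2 with $\Lambda=5$, and work on the event that it provides.

**Step 2. A tight tetrahedron.** Choose $R$ with $F(R)=\delta_3R$, where $\delta_3=\sqrt{8/3}$. By (8) we can take $1.57<R<1.59$. Let $v_0,\dots,v_3$ be a regular tetrahedron of circumradius $R$ centered at $0$. Put $h=k^{-1/3}$, so that $|r_k-\varrho_M|=o(h)$.

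Let $A$ be a large absolute constant. Consider the event that each $B(v_i,Ah)$ contains exactly one sample point $p_i$, and that $p_i$ lies within $h/100$ of $(1-h/R)v_i$. The expected counts of the regions involved lie between positive constants. Hence this event has probability bounded away from zero. On it,
$$|p_i-p_l|\le\delta_3R-1.6h,\qquad r_k(p_i)\ge\delta_3R-1.1h,$$
so the $p_i$ span a simplex of $\mathscr M_k$.

**Step 3. The tetrahedron is maximal.** Suppose $z$ is adjacent to every $p_i$, and let $t=|z|$. Then $t<5$ and
$$\max_i|z-v_i|\le\min\big(F(t),\delta_3R\big)+5h. \tag{9}$$
The function $\sqrt Q$ from (6) is convex, with value $\delta_3R$ and slope $\delta_3/2<0.82$ at $R$. So the left side of (9) is at least $\delta_3R+(\delta_3/2)(t-R)$. By (8), $F(t)\le\delta_3R-0.9(R-t)$ for $t\le R$. It follows that $|t-R|\le Ch$.

Now (9) gives $\langle z,v_i\rangle\ge-R^2/3-Ch$ for all $i$. Thus $z$ is within $Ch$ of a convex combination $y=\sum a_iv_i$. Since
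$$R^2-|y|^2=\tfrac12\delta_3^2R^2\Big(1-\sum a_i^2\Big)\ge\tfrac12\delta_3^2R^2\,(1-\max a_i),$$
the point $z$ lies within $Ch$ of some $v_i$. For $A>C$ this forces $z=p_i$. So the tetrahedron is a maximal simplex.

**Step 4. A cycle through it.** With probability tending to $1$ there are sample points $y_i$ within $10^{-3}$ of $-v_i/3$. For $l\neq i$ and large $n$,
$$|y_i-p_l|<\tfrac{\sqrt8}{3}R+0.002<1.51,\qquad |y_i-y_l|<1,\qquad r_k(y_i)>1.52 .$$
Hence every choice of one point from each pair $\{p_i,y_i\}$ spans a simplex. The join $(p_0-y_0)*\cdots*(p_3-y_3)$ is a $3$-cycle with coefficient $\pm1$ on a maximal simplex, so it is not a boundary. ∎

## 5 Application: Multiscale Persistence

### 5.1 Example: Circles of many sizes

Consider $J$ circles in the plane with radii $a_1,\dots,a_J$, the $i$-th at distance at least $2a_i$ from the others. Let $\mu$ spread mass $q_i$ uniformly over the $i$-th circle. This idealizes the test data of [20, §5.2], which has one large feature and eight small ones.

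On the $i$-th circle $\tau=a_i$. The measure is locally $3$-doubling, and $\mathfrak m\ge\frac17\min q_i$. Take $k=\lceil C\log n\rceil$ with $C$ a large absolute constant. By Theorem 1(b), it suffices that each circle receive $C'\log n$ points on average. Then, with high probability, the degree-one barcode of $\mathscr C_k^\delta$ over $\delta\in[\frac12,\frac32]$ consists of exactly $J$ bars, each spanning the whole interval. There are no short bars to interpret, and the radii $a_i$ play no role.

### 5.2 Optimality of the sample size

**Lemma 5.1.** *There is $c>0$ such that, for all small $m$, no estimator using at most $c\,m^{-1}\log(1/m)$ samples finds $\dim H_1(X)$ with probability at least $2/3$ for every locally $3$-doubling measure on a closed planar $1$-manifold with $\mathfrak m\ge m$.*

*Proof.* Take $J=\lfloor1/(7m)\rfloor$ unit circles as above. Let $\mu_0$ be uniform on all of them, and let $\mu_i$ be uniform on all but the $i$-th. Let $Y$ count the circles that receive no sample point. The mixture $\frac1J\sum_{i\ge1}\mu_i^{\otimes n}$ has density $Y/\mathbb EY$ with respect to $\mu_0^{\otimes n}$, where $\mathbb EY=J(1-1/J)^n$.

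The events that different circles are empty are negatively correlated, so $\operatorname{Var}Y\le\mathbb EY$. The total variation distance between the two laws is thus at most $(\mathbb EY)^{-1/2}$, which tends to zero for $n\le\frac12J\log J$. The first Betti numbers are $J$ and $J-1$. ∎

### 5.3 Distributed computation without a cutoff

In [20], the pieces determined by a cover of the density range cover the Rips complex only below a cutoff scale. For CkNN complexes there is no such restriction in the range of Theorem 1. Put
$$V_i=\{p\in P:\ 36^i\le r_k(p)<216\cdot36^i\},\qquad i\in\mathbb Z .$$
Only consecutive sets meet. By (3), every simplex of $\mathscr C_k^\delta$ with $\delta\le2$ lies in some $V_i$.

Let $\mathscr F_q$ be the cosheaf on the nerve that records $H_q$ of the full subcomplexes on the sets $V_i$ and $V_i\cap V_{i+1}$. On the event of Theorem 1, for $\delta\in I$, the Mayer–Vietoris decomposition of [10, 20] gives
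$$H_q(X)\cong H_0(C_\bullet\mathscr F_q)\oplus H_1(C_\bullet\mathscr F_{q-1}).$$
The computation distributed by density thus returns the homology of the sampled space itself.

## Appendix A. Proof of Lemma 4.1

If $\tau\equiv\infty$, the second condition in (1) is void, and the arguments concerning it can be skipped.

(a) Cover $X$ by finitely many balls of radius $\frac\varepsilon2\min\tau$ centered in $X$. Let $\kappa_0>0$ be the least of their masses (take $\kappa_0=1$ if $\tau\equiv\infty$). By the strong law, each ball eventually contains $k+1$ points, so $r_k\le\varepsilon\tau$ on $X$.

Since $\mu$ is nonatomic and $X$ is compact, there is $t>0$ such that all balls of radius $2t$ have mass below $\kappa$. Applying the strong law at the points of a finite $t$-net shows that eventually $r_k\ge t$ on $X$. Finally, $\sup_{z\in X}\operatorname{dist}(z,P)\to0$ almost surely.

(b) Put $\eta=\varepsilon/8$ and $\alpha=L^{-\lceil\log_2(1/\eta)\rceil}$, and assume $4k/n\le\alpha\mathfrak m$. For a positive $1$-Lipschitz function $u$ on $X$, call $\{z_i\}\subset X$ a $u$-net if the balls $B(z_i,\eta u(z_i))$ form a maximal disjoint family. Every $z\in X$ then satisfies $|z-z_i|\le\eta(u(z)+u(z_i))$ for some $i$, and hence $|z-z_i|\le3\eta u(z_i)$.

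*The second condition.* Take a $\tau$-net. By doubling, each of its balls has mass at least $\alpha\mathfrak m\ge4k/n$. So there are at most $n/(4k)$ of them. By Chernoff's bound, each contains $k+1$ points except with probability $e^{-k}$. When all do, $r_k(z)\le4\eta\tau(z_i)\le\varepsilon\tau(z)$.

*The first condition.* Let $m=k/(4n)$, and let $u(z)$ be the least $t$ with $\mu(B(z,t))\ge m$. This function is positive and $1$-Lipschitz, and $u\le\tau/2$. Take a $u$-net. Its balls have mass at least $\alpha m$, so there are at most $4n/(\alpha k)$ of them.

Each of these balls contains a sample point except with probability $e^{-\alpha k/4}$. Each ball $B(z_i,\frac34u(z_i))$ has mass below $m$, so it contains at most $k$ points except with probability $(e/4)^k$. When all these events hold,
$$r_k(z)\ge\big(\tfrac34-3\eta\big)u(z_i)\ge\tfrac12u(z_i),\qquad\operatorname{dist}(z,P)\le4\eta u(z_i)\le\varepsilon r_k(z).$$
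Summing the failure probabilities gives the stated bound. ∎

## Appendix B. Proof of Lemma 4.3

(a) Write $z=z'+z''$ with $z'\in\mathbb R^j$ and $z''\perp\mathbb R^j$, and let $t=|z'|$. By (6),
$$\max_i|z-v_i|^2\ge Q(t)+|z''|^2 .$$
The function $Q$ is positive and convex, with $Q(R)=\delta^2$ and $Q'(R)=\delta^2/R$. Hence $Q(t)\ge\delta^2t/R$.

**Case 1:** $t<R$. The cylinder $|z'|<R-1$ misses $U$, so $D(z)\le\max(0,t-R+1)$. Since $t-R+1<t/R$, we get $\delta^2D(z)<Q(t)$, and the hypothesis fails.

**Case 2:** $t\ge R$. The unit vector $u=z'/t$ satisfies $\langle u,z-v_i\rangle\ge0$ for all $i$. So $z+su\notin U$ for $s>1$, and $D(z)\le1$. In particular $D(v_i)=1$. The hypothesis now forces $t=R$, $z''=0$, and $\langle z,v_i\rangle\ge-R^2/j$ for all $i$. Thus $z$ is a point of the simplex with norm $R$, and so it is a vertex.

(b) The ray from $0$ through $v_i$ stays at distance at least $R>1$ from the other vertices. Hence $v_i+u\in\partial U$ for $u=v_i/R$ and for all unit vectors $u$ near $-v_i/R$. For each such $u$,
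$$D(v_i+h)\le|u-h|=1-\langle u,h\rangle+O(|h|^2).$$
Because $R>1$, the convex hull of these vectors $u$ contains $-v_i/R^2$ in its interior. So for some $\gamma>0$,
$$D(v_i+h)\le1+\langle v_i,h\rangle/R^2-\gamma|h|+O(|h|^2).$$

Put $z_i=v_i+h_i$ and $H=\sum|h_i|$. Using $\sum v_i=0$, we find
$$\sum_{i<l}|z_i-z_l|^2\ge\tbinom{j+1}2\delta^2+2(j+1)\sum_i\langle v_i,h_i\rangle,$$
$$\delta^2\sum_{i<l}D(z_i)D(z_l)\le\tbinom{j+1}2\delta^2+\frac{j\delta^2}{R^2}\sum_i\langle v_i,h_i\rangle-j\delta^2\gamma H+O(H^2).$$
The linear terms agree, since $j\delta^2/R^2=2(j+1)$. The hypothesis therefore gives $j\delta^2\gamma H\le O(H^2)$, which forces $H=0$ when the balls $N_i$ are small. ∎

## Appendix C. A noncompact example

**Lemma C.1.** *Sample the two lines $\mathbb R\times\{0,1\}$ with density $e^{-|x|}/4$. For large $n$, with probability bounded away from zero, no choice of $k$ and $\delta$ makes the components of $\mathscr C_k^\delta$ agree with the two lines.*

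*Proof.* Let $p$ and $p'$ be the two rightmost sample points. Consider the event that they lie on different lines, differ horizontally by at most $1$, and are at least $10$ to the right of all other points. The top spacings of an exponential sample are independent exponential variables, so the probability of this event has a positive limit.

On this event, $|p-p'|^2\le2$ and $r_k(p')\ge1$ for every $k$. For any other sample point $y$, put $s=|p-y|\ge10$. Then $r_k(y)\le r_k(p')+s+2\le\frac12s^2r_k(p')$, and so
$$\frac{|p-p'|^2}{r_k(p)\,r_k(p')}\le\frac{|p-y|^2}{r_k(p)\,r_k(y)} .$$
Thus $p$ is either isolated or joined to the other line. ∎
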